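# A short proof of polynomial χ-boundedness for graphs with no induced double star

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scott, Seymour and Spirkl proved that, for every double star $H$, graphs with no induced copy of $H$ have chromatic number bounded by a polynomial in their clique number. We give a short proof whose only outside ingredient is the Erdős–Szekeres bound on Ramsey numbers. It follows the classical proof that $P_4$-free graphs are perfect, with an extremal sparse set in place of a maximal stable set. A separate refinement shows that the degree of the polynomial can be taken linear in $|H|$.

## 1. Introduction

Graphs are finite and simple. We write $|G|$, $\chi(G)$, $\omega(G)$ and $\alpha(G)$ for the number of vertices, chromatic number, clique number and stability number of $G$. A graph is *$H$-free* if it has no induced subgraph isomorphic to $H$.

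A *double star* is a tree in which at most two vertices have degree more than one. For $s\ge1$, let $H_s$ be obtained from an edge by attaching $s$ leaves to each end. Thus $H_1$ is the four-vertex path $P_4$. Every double star is an induced subgraph of some $H_s$, so the following gives a polynomial bound for every double star.

**Theorem 1.** *For every $s\ge 1$, every $H_s$-free graph $G$ satisfies $\chi(G)\le\omega(G)^{26s(s+1)}$.*

**Previous work.** Kierstead and Penrice [6] proved that excluding a tree of radius two, and in particular a double star, bounds $\chi$ by some function of $\omega$. Liu, Schroeder, Wang and Yu [7] obtained a polynomial bound for stars with one edge subdivided once. Scott, Seymour and Spirkl [11] obtained one for all double stars. More recently, Nguyen [8] proved a polynomial bound for $P_5$-free graphs, and Nguyen and Oum [9] gave Ramsey-type bounds when both a forest and a complete bipartite graph are excluded. Neither result covers $H_s$-free graphs in general.

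To my knowledge, the proof in [11] is the only previous one. It has more than a dozen lemmas. It chooses nearly complete multipartite "templates" of maximum weight, divides their neighbours into three types, and combines the templates through a degeneracy variant of defective colouring. It also relies on the theorem of [6], and on the polynomial degeneracy bound of [10] for graphs with no large biclique and no induced copy of a given tree. Its exponent is at least quadratic in $s$.

**What is new.** The main contribution is the proof of Theorem 1 in Sections 2 and 3. It consists of one standard counting lemma, proved in full, and a two-step argument about a set $Y$ maximising $r|Y|-e(Y)$. Here $r$ is a Ramsey bound and $e(Y)$ is the number of edges inside $Y$. The proof uses no templates and nothing from [6], [10] or [11]. It directly produces a set of polynomially bounded chromatic number that meets every maximal clique.

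Section 4 is not needed for Theorem 1. It refines the argument to reduce the degree of the polynomial to $O(s)$, which is optimal up to a constant factor.

**Borrowed ideas.** The counting lemma is the Erdős–Hajnal property of $H_s$. This is a special case of a theorem of Alon, Pach and Solymosi [1], and we prove it by their method. Nguyen [8] also deduces a polynomial bound on $\chi$ from the Erdős–Hajnal property, by different means. The function $r|Y|-e(Y)$ was used by Favaron [3] in a problem on domination.

## 2. Preliminaries

Theorem 1 is trivial when $\omega(G)\le1$. From now on, fix integers $s\ge1$ and $k\ge2$, and let $G$ be an $H_s$-free graph with $\omega(G)\le k$. These hypotheses pass to induced subgraphs. Put
$$r=k^s,\qquad\text{so that}\qquad r\ge k\quad\text{and}\quad r\ge s+1 .$$
Let $N(v)$ be the set of neighbours of $v$, and let $N[v]=N(v)\cup\{v\}$.

The Erdős–Szekeres bound [2] gives $R(s,k+1)\le\binom{k+s-1}{s-1}\le r$. Hence:

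> **(R)** Any $r$ vertices of $G$ include a stable set of size $s$.

We use the exclusion of $H_s$ only in the following form.

> **(∗)** If $uv$ is an edge and $S\subseteq N(u)\setminus N[v]$ is a stable set of size $s$, then fewer than $r$ vertices of $N(v)\setminus N[u]$ have no neighbour in $S$.

Indeed, $r$ such vertices would include a stable set $T$ of size $s$, and $S\cup T\cup\{u,v\}$ would induce $H_s$.

Next we recall why every $P_4$-free graph $F$ satisfies $\chi(F)\le\omega(F)$ (Seinsche [12]), since this is the model for our proof. Assume $F$ is non-null, and let $Y$ be a maximal stable set. Every vertex outside $Y$ has a neighbour in $Y$. Two adjacent vertices outside $Y$ have nested neighbourhoods in $Y$, since otherwise they form the middle edge of an induced $P_4$. So every clique of $F-Y$ has a common neighbour in $Y$. Thus $\omega(F-Y)<\omega(F)$, and induction applies. In particular,
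$$|F|\le\alpha(F)\,\omega(F)\quad\text{for every $P_4$-free graph } F. \tag{1}$$

**Lemma 2.** *If $m\ge4$ is an integer and $\alpha(G)\,\omega(G)<m$, then $|G|<(rm^4)^{s+1}$.*

*Proof.* We use the following double count twice. Let $a\ge b\ge j$. If every $b$-subset of an $a$-set includes a member of some family of $j$-sets, then that family has at least $\binom aj/\binom bj\ge(a/b)^j$ members.

Put $n=|G|$ and $\varepsilon=m^{-4}$, and suppose that $n\ge(r/\varepsilon)^{s+1}$. By (1), any $m$ vertices contain an induced $P_4$, so $G$ has at least $\varepsilon n^4$ induced four-vertex paths. Some edge $uv$ is the middle edge of at least $2\varepsilon n^2$ of them. That is, there are at least $2\varepsilon n^2$ nonadjacent pairs between $A=N(u)\setminus N[v]$ and $B=N(v)\setminus N[u]$. Consequently, at least $\varepsilon n$ vertices of $B$ each have at least $\varepsilon n\ge r$ non-neighbours in $A$.

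By (R) and the double count, the non-neighbours in $A$ of each such vertex include at least $(\varepsilon n/r)^s$ stable $s$-sets. There are at most $n^s$ stable $s$-sets in $A$. So for one of them, say $S$, at least $\varepsilon n(\varepsilon/r)^s\ge r$ vertices of $B$ have no neighbour in $S$. This contradicts (∗). ∎

## 3. Proof of Theorem 1

Assume $G$ is non-null. Choose $Y\subseteq V(G)$ to maximise
$$\varphi(Y)=r|Y|-e(Y).$$
Then $G[Y]$ has maximum degree at most $r$, since deleting a vertex of larger degree would increase $\varphi$.

For $v\notin Y$, put $Y_v=N(v)\cap Y$. Order $V(G)\setminus Y$ so that $|Y_v|$ is nondecreasing. An *earlier neighbour* of $v$ is a neighbour outside $Y$ that precedes $v$ in this order. If $u$ is an earlier neighbour of $v$, then
$$|Y_v\setminus Y_u|\ge|Y_u\setminus Y_v|. \tag{2}$$
Also $Y_u\setminus Y_v\subseteq N(u)\setminus N[v]$ and $Y_v\setminus Y_u\subseteq N(v)\setminus N[u]$, so (∗) applies to these two sets.

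Call a vertex $v\notin Y$ *heavy* if $|Y_v|>(r-1)r^2$, and *light* otherwise.

**Step 1.** *Every nonempty clique $K$ of heavy vertices has a common neighbour in $Y$.*

Let $u$ be the first vertex of $K$. Suppose that $|Y_u\setminus Y_v|\ge r^2$ for some other $v\in K$. By (R), there is a stable $s$-set $S\subseteq Y_u\setminus Y_v$. At most $sr$ vertices of $Y$ have a neighbour in $S$. So by (2), at least $r^2-sr\ge r$ vertices of $Y_v\setminus Y_u$ have none, contrary to (∗).

Thus each of the at most $r-1$ other vertices of $K$ has fewer than $r^2$ non-neighbours in $Y_u$. Since $|Y_u|>(r-1)r^2$, some vertex of $Y_u$ is adjacent to all of $K$.

**Step 2.** *Every light vertex $v$ has fewer than $r^{25(s+1)}$ earlier neighbours.*

Let $W$ be the set of earlier neighbours of $v$. Let $P$ consist of $Y_v$ and all vertices of $Y$ with a neighbour in $Y_v$. Then $|P|\le(r+1)|Y_v|<r^4$.

Each $u\in W$ has at most $r-1$ neighbours in $Y\setminus P$. Otherwise there is a stable $s$-set $S\subseteq Y_u\setminus P\subseteq Y_u\setminus Y_v$ by (R), and $|Y_v\setminus Y_u|\ge r$ by (2). But no vertex of $Y_v$ has a neighbour in $S$, contrary to (∗).

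Now let $I\subseteq W$ be stable. Deleting $P$ from $Y$ lowers $\varphi$ by at most $r|P|$. Adding the vertices of $I$ then raises $\varphi$ by at least $1$ each. By the choice of $Y$, it follows that $|I|\le r|P|<r^5$.

Hence $\alpha(G[W])\,\omega(G[W])<r^6$. Lemma 2, applied to $G[W]$ with $m=r^6$, gives $|W|<r^{25(s+1)}$.

**Conclusion.** Colour $Y$ greedily with $r+1$ colours. By Step 2, the light vertices can be coloured greedily, in order, with $r^{25(s+1)}$ further colours. Only the heavy vertices remain, and by Step 1 they induce a graph of clique number less than $\omega(G)$. Repeat the argument on that graph, with the same $k$ and $r$ and with new colours. After at most $k$ rounds every vertex is coloured, so
$$\chi(G)\le k\left(r+1+r^{25(s+1)}\right)\le r^{25(s+1)+2}\le k^{26s(s+1)}.$$
Taking $k=\omega(G)$ proves Theorem 1. ∎

## 4. Supplement: the degree can be linear in $s$

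**Theorem 3.** *There is an absolute constant $C$ such that, for every $s\ge1$, every $H_s$-free graph $G$ satisfies $\chi(G)\le(s\,\omega(G))^{Cs}$.*

The degree is optimal up to the value of $C$. A graph $G$ with $\alpha(G)<2s$ is $H_s$-free and has $\chi(G)\ge|G|/(2s)$. For fixed $s\ge2$, Spencer [13] showed that there are such graphs with clique number at most $k$ and at least $k^{s+1/2-o(1)}$ vertices.

For Theorem 3 we use Turán's theorem and the following result of Fox, Nguyen, Scott and Seymour [4]. The *density* of a vertex set $X$ is $e(X)/\binom{|X|}{2}$.

> **(V)** There is $c>0$ such that, for all $0<\delta\le\frac12$, every $n$-vertex graph has either at least $\frac12\delta^cn^4$ induced four-vertex paths, or a set of at least $\delta^cn$ vertices whose density is at most $\delta$ or at least $1-\delta$.

*Proof of Theorem 3.* Keep the notation of Section 2, and put
$$q=(s+1)r,\qquad t=(2s+1)kq,\qquad p=(2s+3)t,\qquad \delta=\frac q{4p}=\frac1{4(2s+1)(2s+3)k},\qquad\varepsilon=\delta^c .$$
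Choose $Y$ to maximise $2q|Y|-e(Y)$, so that $G[Y]$ has maximum degree at most $2q$. Define $Y_v$ and the order as before. Call $v\notin Y$ heavy if $|Y_v|\ge t$, and light otherwise.

If $u$ is an earlier neighbour of $v$, the argument of Step 1 gives $|Y_u\setminus Y_v|<(2s+1)q$, because $(2s+1)q-2sq\ge r$. So again every nonempty clique of heavy vertices has a common neighbour in $Y$.

Let $v$ be light, let $W$ be its set of earlier neighbours, and put $n=|W|$. It suffices to prove that
$$n\le\max\{4p/\varepsilon,\ r^2,\ r\varepsilon^{-2s}\}. \tag{3}$$
Indeed, both $q$ and the right side of (3) are at most $(sk)^{O(s)}$, so we can then conclude as in Section 3. We may assume that $n\ge4p/\varepsilon$ and $n\ge r^2$.

*The exchange.* Let $P$ consist of $Y_v$ and all vertices of $Y$ with at least $r$ neighbours in $Y_v$. Then $|P|\le t+2qt/r=p$. Each $u\in W$ has fewer than $q$ neighbours in $Y\setminus P$. Otherwise take a stable $s$-set $S\subseteq Y_u\setminus P$. By (2), at least $q-sr=r$ vertices of $Y_v\setminus Y_u$ have no neighbour in $S$, contrary to (∗).

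Comparing $Y$ with $(Y\setminus P)\cup I$ now gives $e(I)\ge q|I|-2qp$ for every $I\subseteq W$. So every $4p$-subset of $W$ has density greater than $\delta$, and by averaging so does every larger subset. By Turán's theorem, these subsets have density at most $1-\frac1{2k}<1-\delta$.

*Counting.* By (V), $G[W]$ therefore has at least $\frac12\varepsilon n^4$ induced four-vertex paths. So for some edge $xy$, there are at least $\varepsilon n^2$ nonadjacent pairs between $A=(W\cap N(x))\setminus N[y]$ and $B=(W\cap N(y))\setminus N[x]$.

We finish by dependent random choice (see [5]). Pick $2s$ vertices of $W$ independently and uniformly. Let $U$ be the set of $a\in A$ such that all the picked vertices lie in $B\setminus N(a)$. By convexity, $\mathbb E|U|\ge\varepsilon^{2s}n$.

Let $Z$ be the number of stable $s$-subsets of $U$. By (∗), each stable $s$-subset of $A$ lies in $U$ with probability at most $(r/n)^{2s}$, so $\mathbb EZ\le n^s(r/n)^{2s}\le1$. Deleting one vertex from each stable $s$-subset of $U$ leaves at most $r-1$ vertices, by (R). Thus $|U|-Z\le r-1$, and taking expectations gives $\varepsilon^{2s}n\le r$. This proves (3). ∎
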